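# Viscoelastic rods in the bending regime without strain gradients: ill-prepared data and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neukamm and Richter derived a viscoelastic bending–torsion rod model from three-dimensional Kelvin–Voigt viscoelasticity. They regularized the energy by second and third gradients and assumed well-prepared initial data. We derive the same model without regularization, under growth conditions of Ball's type, for initial data of merely bounded energy. For regular data we prove errors of order $h$ for the deformation and $h^{1/2}$ for the strain, where $h$ is the thickness. Both orders are optimal. A counterexample shows that the regularization cannot be deleted without some additional hypothesis.

## 1. Introduction

The static bending–torsion model was derived by Mora and Müller [MM1] from the rigidity estimate of [FJM]. Mielke, Ortner and Şengül [MOS] formulated frame-indifferent Kelvin–Voigt viscoelasticity as a metric gradient flow. Linearized and von Kármán limits were obtained in [FK1, FK2, FM, BKK], in each case with a second-gradient term in the energy.

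In the bending regime, the best result I know is that of Neukamm and Richter [NR, Theorems 1.3 and 1.4]. They prove that curves of maximal slope converge to a viscoelastic rod evolution. Their energy contains three strain gradient terms, which make the strain uniformly small. They require the initial energies to converge to the energy of the limit state, and they give no rate. They name the derivation without strain gradients as an open problem.

Large rotations and physical growth are difficult to combine even for equilibria. The convergence theorem of [MM2] covers bending but assumes linear growth of the stress. That of Davoli and Mora [DM] allows $W(F)\to\infty$ as $\det F\to0$, but only at scalings where the deformation tends to the identity.

This paper proves the following.

1. The rod limit holds **without strain gradients** (Theorem 1). It holds for curves of maximal slope and for approximate minimizing movements, with no relation between time step and thickness.
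2. **Well-preparedness is unnecessary.** This is also true for the regularized model under the constitutive hypotheses of [NR].
3. The unregularized model converges with **optimal rates** (Theorem 2).
4. The theorem of [NR] becomes **false** if the strain gradients are deleted and no hypothesis is added (Theorem 3).

I do not prove existence of time-continuous solutions of the unregularized three-dimensional problem; see [MOS, MS] for one dimension. Approximate minimizing movements, however, always exist.

The main new tool is Lemma 7. It constructs approximate material coordinates whose gradient is a bounded matrix field times the deformation gradient, although the deformation need not be continuous or injective. These coordinates allow us to combine Ball's outer variations [B] with a multiplicative ansatz like that of [NR]. Approximate inverses were used near the identity in [DM].

## 2. Setting and results

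Let $\omega=(0,\ell)$, let $S\subset\mathbb R^2$ be a bounded Lipschitz domain, and let $\Omega=\omega\times S$. Write
$$\bar x=(0,x_2,x_3),\quad x^h=x_1e_1+h\bar x,\quad \bar\nabla=(\partial_2,\partial_3),\quad \nabla_h=(\partial_1\,|\,h^{-1}\bar\nabla).$$
For $F\in GL_+(3)$ put $U(F)=\sqrt{F^TF}$ and $d(F)=|U(F)-I|=\operatorname{dist}(F,SO(3))$. We always make the following assumptions, which are implied by those of [NR].

**(W)** $W:GL_+(3)\to[0,\infty]$ is Borel, frame indifferent and $C^{2,1}$ near $SO(3)$. Moreover $W(I)=0$ and $W\ge c\,d^2$.

**(D)** $D$ is a Borel pseudometric on $GL_+(3)$, frame indifferent in each argument. $D^2$ is $C^{2,1}$ near $SO(3)\times SO(3)$, and $D(I,F)\ge c\min\{1,d(F)\}$.

The tensors $\mathbb C=\partial^2W(I)$ and $\mathbb D=\frac12\partial_F^2D^2(I,F)|_{F=I}$ vanish on skew matrices and are positive definite on symmetric ones.

**Model I (no strain gradients).** The internal energy is $\mathcal I^h(y)=h^{-2}\int_\Omega W(\nabla_hy)$. We assume, for some $p>2$, all $F$, and all $N$ in a fixed neighbourhood of $0$,
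$$\begin{aligned}
&\text{(S1)}&& W(F)\ge c|F|^p-C,\\
&\text{(S2)}&& W((I+N)F)\le W(F)+C|N|(1+W(F)),\\
&\text{(S3)}&& D(F,(I+N)F)\le C|N|(1+W(F))^{1/2}.
\end{aligned}$$
For $W\in C^1$, (S2) follows from Ball's condition $|\partial W(F)F^T|\le C(1+W(F))$. No convexity is required. An example is $W=|F^TF-I|^2+(\log\det F)^2$, with $D(F_0,F)=|F^TF-F_0^TF_0|$ or $D(F_0,F)=|U(F)-U(F_0)|$.

**Model II (the model of [NR]).** Conditions (S1)–(S3) are not assumed. Instead $y\in W^{3,p}$ with $p>3$, and, writing $F=\nabla_hy$, we add to $\mathcal I^h$ the terms
$$h^{-\alpha_1p}\!\int H_1(\nabla(F^TF))+h^{\alpha_2p}\!\int H_2(\nabla F)+h^{\alpha_3p}\!\int H_3(\nabla^2F).$$
We use only these consequences of [NR, Assumption 3.1]:

- $H_i\ge c|\cdot|^p$, and $H_2,H_3$ are invariant under left rotations;
- $|H_i(X)-H_i(Y)|\le C(|X|^{p-1}+|Y|^{p-1}+1_{i\ne1})|X-Y|$;
- $\alpha_1,\alpha_2>0$, and $\nu:=\max\{\alpha_2,(1-\frac2p)(1-\alpha_1)\}<\min\{1-\alpha_1,\alpha_3\}$.

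In both models, $\mathcal Y^h$ is the set of finite-energy $y\in H^1(\Omega;\mathbb R^3)$ with $\det\nabla_hy>0$ a.e. and $y=x^h$ on $\{x_1=0\}$. Given a load $l\in W^{1,1}(0,T;H^1(\Omega;\mathbb R^3)')$, set
$$\mathcal E^h(t,y)=\mathcal I^h(y)-l(t)[y],\qquad \mathcal D^h(y_0,y)=h^{-1}\|D(\nabla_hy_0,\nabla_hy)\|_{L^2}.$$
The scaled strain is $G^h(y)=h^{-1}(U(\nabla_hy)-I)$.

### Solutions

A *solution* is a map $y:[0,T]\to\mathcal Y^h$ of one of two kinds.

(i) A *curve of maximal slope* [AGS, NR]. The map $y$ is measurable into $H^1$ and absolutely continuous for $\mathcal D^h$, with metric derivative $m$. The function $\mathcal E^h(t,y(t))$ is absolutely continuous, and
$$\tfrac{d}{dt}\mathcal E^h(t,y(t))\le-\dot l(t)[y(t)]-\tfrac12m^2-\tfrac12g^2\quad\text{a.e.}\tag{2.1}$$
Here the local slope $g(t)$ is the infimum of all $L\ge0$ such that $\mathcal E^h(t,y(t))-\mathcal E^h(t,z)\le L\,\mathcal D^h(y(t),z)$ on some $\mathcal D^h$-ball about $y(t)$. For such solutions we set $\tau=\varepsilon=0$. In the setting of [NR], measurability is automatic for small $h$ by [NR, Lemma 5.4].

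(ii) An *approximate minimizing movement* with step $\tau\le1$, $T/\tau\in\mathbb N$, and tolerance $\varepsilon\in[0,1]$. Here $t_n=n\tau$, $y(t)=y_n$ on $[t_n,t_{n+1})$, and
$$J_n(y_n)\le\inf_{\mathcal Y^h}J_n+\tau\varepsilon,\qquad J_n(z)=\mathcal E^h(t_n,z)+\tfrac1{2\tau}\mathcal D^h(y_{n-1},z)^2.\tag{2.2}$$
These exist for every initial datum and every $\varepsilon>0$, since $\mathcal E^h$ is bounded below.

### The rod model

Let $\mathbb L=L^2(\Omega;\mathbb R^{3\times3}_{\rm sym})$, with product $\langle\cdot,\cdot\rangle$. Norms without subscript are $L^2$ norms. Let $\mathcal H\subset\mathbb L$ consist of the strains
$$Z=\operatorname{sym}(K\bar x+ae_1\,|\,\bar\nabla\varphi),\qquad (K,a,\varphi)\in L^2\big(\omega;\mathbb R^{3\times3}_{\rm skew}\times\mathbb R\times H^1(S;\mathbb R^3)\big).$$
It is closed by Korn's inequality [NR, Lemma 2.1].

Fix $\phi_0\in C_c^\infty(S)$ with integral one. For $E\in\mathbb L$ define a skew matrix field $\kappa E$ on $\omega$ by
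$$(\kappa E)_{1\alpha}=-\int_SE_{11}\partial_\alpha\phi_0\quad(\alpha=2,3),\qquad(\kappa E)_{23}=\int_S(E_{13}\partial_2\phi_0-E_{12}\partial_3\phi_0).$$
Then $\kappa Z=K$ for $Z$ as above. Let $R_E'=R_E\,\kappa E$ with $R_E(0)=I$, and let $V(E)(s)=\int_0^sR_Ee_1$. We have
$$(R_{E_1}R_{E_2}^T)(s)-I=\int_0^sR_{E_1}\,\kappa(E_1-E_2)\,R_{E_2}^T.\tag{2.3}$$
Hence $V:\mathbb L\to H^1(\omega)$ has a bounded Lipschitz derivative, given by
$$\partial_1\big(V'(E)Z\big)(s)=\Big(\int_0^sR_E\,\kappa Z\,R_E^T\Big)R_E(s)e_1.\tag{2.4}$$
By the compact embedding $H^1(\omega)\subset C(\bar\omega)$, weak convergence of $E$ implies uniform convergence of $R_E$.

Put $\Phi(t,E)=\frac12\langle\mathbb CE,E\rangle-l(t)[V(E)]$, with gradient $\Phi'$ in $\mathbb L$. The rod evolution is
$$G(t)\in\mathcal H,\qquad\langle\mathbb D\dot G+\Phi'(t,G),Z\rangle=0\ \ \text{for all }Z\in\mathcal H,\qquad G(0)=G_0.\tag{2.5}$$
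This is a globally Lipschitz ODE in $\mathcal H$, so it has a unique solution. By [NR, Proposition 2.2] it is the limit flow of [NR]. Its centre line is $V(G)$ and its frame is $R_G$. We measure the deformation error by
$$\operatorname{err}(y)=\sup_{t\le T}\big(\|y(t)-V(G(t))\|_{H^1(\Omega)}+\|\nabla_hy(t)-R_{G(t)}\|\big).$$

**Theorem 1.** In Model I or II, let $y^h$ be solutions with $\tau_h,\varepsilon_h\to0$ as $h\to0$ and $\sup_h\mathcal I^h(y^h(0))<\infty$.

(a) Suppose $G^h(y^h(0))\rightharpoonup G_0$, as is always true along a subsequence. Then $G_0\in\mathcal H$, $\operatorname{err}(y^h)\to0$, and $G^h(y^h(t))\rightharpoonup G(t)$ for every $t$.

(b) If also $\mathcal E^h(0,y^h(0))\to\Phi(0,G_0)$, then for every $t$ we have $\mathcal E^h(t,y^h(t))\to\Phi(t,G(t))$ and $G^h(y^h(t))\to G(t)$ strongly.

(c) Assume the compatibility condition of [NR]: the $\mathbb C$- and $\mathbb D$-orthogonal complements of $\mathcal H\cap\ker\kappa$ in $\mathcal H$ are the same space $\mathcal H_1$. Suppose only that $\nabla_hy^h(0)\to R_0$ in $L^2$. Then $\operatorname{err}(y^h)\to0$ for the reduced flow, that is, for (2.5) posed in $\mathcal H_1$ with $\kappa G_0=R_0^TR_0'$.

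For Model II, parts (a) and (b) contain [NR, Theorem 1.3].

For the rates we need regular strains. Let $\mathcal R\subset\mathcal H$ be the Banach space of strains generated by triples in $H^1(\omega;\mathbb R^{3\times3}_{\rm skew}\times\mathbb R\times C_b^{2,1/2}(\mathbb R^2;\mathbb R^3))$, with the quotient norm. Let $\mathcal R_0\subset\mathcal R$ be generated by smooth triples with $\varphi=0$ near $x_1=0$. It is dense in $\mathcal H$. Finally, set
$$\mathcal T=H^1\big(\omega;C^{1,1/2}(\bar S;\mathbb R^{3\times3}_{\rm sym})\big),\qquad|E|_*=\sup_{\|\Theta\|_{\mathcal T}\le1}\langle E,\Theta\rangle.$$
Note that $\mathcal R\subset\mathcal T\subset L^\infty$, and that the adjoint $\kappa^*$ maps $H^1(\omega)$ boundedly into $\mathcal T$.

**Theorem 2.** In Model I, let $\partial S$ be smooth and let $l$ be Lipschitz in time. Let $G_0\in\mathcal H$, let $y$ be a solution with $\mathcal I^h(y(0))\le M$, and put $e_0=|G^h(y(0))-G_0|_*$. For small $h$ the following hold, with constants independent of $h,\tau,\varepsilon,y$.

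(a) $\operatorname{err}(y)\le C(e_0+h^{1/2}+\tau+\varepsilon^{1/2})$.

(b) Suppose $G_0\in\mathcal R$, $\tau\le h$, $\varepsilon\le h^2$, and
$$e_0\le Mh,\qquad\mathcal I^h(y(0))\le\tfrac12\langle\mathbb CG_0,G_0\rangle+Mh.$$
Such initial data exist for every $G_0\in\mathcal R$ if $M$ is large. Then
$$\operatorname{err}(y)\le Ch,\qquad\sup_t\|G^h(y(t))-G(t)\|\le Ch^{1/2}.$$

(c) Both orders in (b) are optimal. One always has $\operatorname{err}(y)\ge ch$. If $Z\in\mathcal R$ and $(Z_{\alpha\beta}(0,\cdot))_{\alpha,\beta=2,3}\not\equiv0$, then $\inf_{z\in\mathcal Y^h}\|G^h(z)-Z\|\ge c_Zh^{1/2}$ for small $h$.

The bounds on $\operatorname{err}$ pass to all pointwise-in-time weak $H^1$ limits of the scheme as $\tau,\varepsilon\to0$ with $h$ fixed.

**Theorem 3.** If either (S2) or (S3) is omitted in Model I, Theorem 1(a) fails, even for curves of maximal slope with well-prepared data.

In Sections 3–5, all given deformations satisfy $\mathcal I^h\le M$. Constants may depend on $M$, and $h$ is small. We write $F=\nabla_hy$, so $\|d(F)\|\le Ch$. In Model II, Morrey's inequality applied to $F^TF-I$ also gives $\|d(F)\|_\infty\le Ch^{\alpha_1}$.

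## 3. Expansion of the densities

The function $D^2$ and its gradient vanish on the diagonal. By Taylor's formula and frame indifference, if $d(F),d(F_0)\le\delta_1$, then
$$D^2(F_0,F)=\big(1+O(d(F)+d(F_0))\big)\,\mathbb D(U-U_0):(U-U_0),\tag{3.1}$$
where $U=U(F)$ and $U_0=U(F_0)$. Fix $\delta_1$ so small that the factor lies in $[\frac12,2]$. By (D), we can choose $\delta<\delta_1/2$ such that $D(I,F)\ge D(I,F_0)+c$ whenever $d(F)\ge\delta_1$ and $d(F_0)\le2\delta$.

Let $e(F)=\chi_0(d(F))(U(F)-I)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. By (3.1) and the triangle inequality,
$$|e(F)-e(F_0)|\le CD(F_0,F)\quad\text{for all }F,F_0.\tag{3.2}$$
The *truncated strain* $E(y)=h^{-1}e(\nabla_hy)$ therefore satisfies
$$\|E(y)\|\le C,\quad\|E(y)-G^h(y)\|_{L^1}\le Ch,\quad\|E(y)-E(y_0)\|\le C\mathcal D^h(y_0,y).\tag{3.3}$$
We abbreviate $E=E(y)$ and $E_0=E(y_0)$.

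**Lemma 4.** Let $F=PU$ be the polar decomposition and let $N$ be small. Put $n=\operatorname{sym}(P^TNP)$ and $\mu=W(F)^{1/2}+W(F_0)^{1/2}+|N|$. Assume either (S2) and (S3), or $d(F),d(F_0)\le\delta$. Then
$$W((I+N)F)\le W(F)+\mathbb Ce(F):n+C|N|W(F)+C|N|^2,\tag{3.4}$$
$$\begin{aligned}D^2(F_0,(I+N)F)\le{}&D^2(F_0,F)+2\mathbb D(e(F)-e(F_0)):n+\mathbb Dn:n\\&+C\mu|N|D(F_0,F)+C(\mu+\mu^2)|N|^2.\end{aligned}\tag{3.5}$$

*Proof.* We have $(I+N)F=P(U+H)$ with $H=P^TNP+O(|N|d(F))$.

If $d(F)\le\delta$, then (3.4) follows from $\partial W(U)=\mathbb C(U-I)+O(d(F)^2)$. Otherwise $W(F)\ge c$, and it follows from (S2) and the boundedness of $e$.

If $d(F),d(F_0)\le\delta$, then $f=D^2(U_0,\cdot)$ satisfies
$$\partial f(U+tH)=(2\mathbb D+O(\mu))(U-U_0+tH),\qquad0\le t\le1.$$
Integration in $t$ gives (3.5). Otherwise $\mu\ge c$, so (S3) gives $D(F_0,(I+N)F)\le D(F_0,F)+C\mu|N|$. Square this and use (3.2) to absorb the term linear in $n$. ∎

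**Lemma 5.** For $H\in\mathbb L\cap L^\infty$ and $\theta>0$,
$$\mathcal I^h(y)\ge\langle\mathbb CH,E\rangle-\tfrac12\langle\mathbb CH,H\rangle+c\|G^h(y)-H\|^2-C_Hh,\tag{3.6}$$
$$\frac{\mathcal D^h(y_0,y)^2}{2\theta^2}\ge\Big\langle\mathbb DH,\frac{E-E_0}\theta\Big\rangle-\tfrac12\langle\mathbb DH,H\rangle+c\Big\|\frac{E-E_0}\theta-H\Big\|^2-C_Hh.\tag{3.7}$$
Here $c$ is independent of $H$ and $\theta$, and $C_H$ depends on them only through $\|H\|_\infty$.

*Proof.* Let $q$ be a positive definite quadratic form and $0\le\mu\le1-c_0$. Expanding about $H$ and using Young's inequality gives
$$(1-\mu)q(X)\ge2q(H,X)-q(H)+\tfrac{c_0}2q(X-H)-C\mu\,q(H).$$
Take $\mu=\min\{C_1(d(F)+d(F_0)),1-c_0\}$, with $C_1$ large and $c_0$ small. Then $\int\mu\le Ch$. By (W), (3.1) and (3.2),
$$2W(F)\ge(1-\mu)\,\mathbb C(U-I):(U-I),$$
$$D^2(F_0,F)\ge(1-\mu)\,\mathbb D(e(F)-e(F_0)):(e(F)-e(F_0)).$$
Scale, integrate, and use (3.3). ∎

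## 4. Geometry of low-energy deformations

Let $J=\lfloor\ell/h\rfloor$, $\lambda=\ell/J\in[h,2h]$ and $s_j=j\lambda$. For $0\le j\le J$ put $\Omega_j=\Omega\cap\{|x_1-s_j|<3\lambda\}$.

Geometric rigidity states that $\min_{R\in SO(3)}\|\nabla u-R\|_{L^q}\le C\|\operatorname{dist}(\nabla u,SO(3))\|_{L^q}$ on bounded Lipschitz domains. See [FJM] for $q=2$ and [CS] for $1<q<\infty$. We apply it with $q=2$ in the variables $(x_1/h,x_2,x_3)$, in which the $\Omega_j$ are uniformly bi-Lipschitz equivalent. With Poincaré's inequality, we obtain rigid motions $\rho_j(z)=R_jz+c_j$ such that $u_j=h^{-1}(\rho_j^{-1}(y)-x^h)$ satisfies
$$\int_{\Omega_j}|u_j|^2+|F-R_j|^2\le C\int_{\Omega_j}d(F)^2.\tag{4.1}$$
By the trace inequality and the clamping, we may take $\rho_j=\mathrm{id}$ for $j\le3$. Set
$$r_j^2=h^{-1}\int_{\Omega\cap\{|x_1-s_j|<8\lambda\}}d(F)^2,\qquad\text{so that}\quad\sum_jr_j^2\le Ch.$$

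Let $\vartheta_j(s)=\vartheta(s/\lambda-j)$, $j\in\mathbb Z$, be a smooth partition of unity with $\operatorname{supp}\vartheta\subset[-1,1]$. Put $\rho_j=\rho_0$ for $j<0$ and $\rho_j=\rho_J$ for $j>J$. On $\mathbb R$, define $\gamma(s)=\sum_j\vartheta_j(s)\rho_j(se_1)$, and let $R(s)$ be the rotation nearest to $\sum_j\vartheta_j(s)R_j$.

Comparing (4.1) on overlapping cells shows that $R$ is well defined and smooth. It also gives, for $|s-s_j|\le3\lambda$ and $k=1,2,3$,
$$|R-R_j|+h^k|R^{(k)}|+h^{-1}|\gamma-\rho_j(se_1)|+|\gamma'-R_je_1|\le Cr_j.\tag{4.2}$$
Thus $R(0)=I$, $|\gamma'|\le C$, and
$$\|F-R\|\le Ch,\qquad\|R^{(k)}\|\le Ch^{1-k},\qquad\|R^{(k)}\|_\infty\le Ch^{-k}\max_jr_j.\tag{4.3}$$
Define $\beta$ by $y=\gamma+hR\bar x+h^2R\beta$. On $\Omega_j$ we have $h|\beta|\le|u_j|+Cr_j$. Using also the trace inequality,
$$\|\beta\|\le C,\qquad\beta(0,\cdot)=0,\qquad h\|\beta(\ell,\cdot)\|_{L^2(S)}\le Cr_J.\tag{4.4}$$

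Let $\Omega^{\rm end}=\Omega\cap\{\min(x_1,\ell-x_1)<C_0h\}$, with $C_0$ a large fixed constant. Define
$$[\Xi]=h\|\Xi\|+h^{1/2}\|\Xi\|_{L^2(\Omega^{\rm end})},\qquad\eta(y)=h+[G^h(y)]\le Ch^{1/2}.$$
In Model II we add $h^{\nu_0}$ to $\eta$, where $\nu_0=\min\{1-\alpha_1-\nu,\alpha_2,\alpha_3-\nu\}>0$.

**Lemma 6.** There is $\Gamma\in\mathcal H$ with $\|\Gamma\|\le C$ and $|E-\Gamma|_*\le C\eta(y)$. Moreover,
$$\|R-R_E\|+\|F-R_E\|+\|y-V(E)\|_{H^1}\le Ch.$$

*Proof.* With $K=R^TR'$,
$$\frac{R^TF-I}h=\Big(\frac{R^T\gamma'-e_1}h+K\bar x\,\Big|\,\bar\nabla\beta\Big)+h(\partial_1\beta+K\beta)\otimes e_1.$$
Let $\Gamma$ be the symmetric part of the first matrix on the right. It is bounded in $\mathbb L$ by (4.2) and (4.3). It lies in $\mathcal H$, because an $\bar x$-independent transverse vector $b$ in the first column can be replaced by adding $(b\cdot\bar x)e_1$ to $\varphi$. Also $\kappa\Gamma=K$, so $R=R_\Gamma$.

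Whenever $\det(I+H)>0$, we have $|U(I+H)-I-\operatorname{sym}H|\le C|H|^2$. Hence
$$\|E-\Gamma-h\operatorname{sym}(\partial_1\beta\otimes e_1)\|_{L^1}\le Ch.$$
Integration by parts in $x_1$ gives
$$\Big|\int_{(0,s)\times S}(E-\Gamma):\Theta\Big|\le Ch\big(1+\|\beta(s,\cdot)\|_{L^2(S)}\big)\|\Theta\|_{\mathcal T}.\tag{4.5}$$
Taking $s=\ell$ and using (4.4) proves the first claim.

By (2.3), each entry of $(R_ER^T)(s)-I$ is an integral as in (4.5). The corresponding $\Theta$ is bounded in $\mathcal T$, since $R_E$ and $R$ are bounded in $H^1$. Taking the $L^2$ norm in $s$ gives $\|R-R_E\|\le Ch$. The other bounds follow from (4.3) and Poincaré's inequality. ∎

**Lemma 7 (material coordinates).** In Model I there are $X=(\xi,h\zeta)\in H^1(\Omega;\mathbb R\times\mathbb R^2)$ and a matrix field $B$ such that $X=x^h$ on $\{x_1=0\}$ and
$$\nabla_hX=BF,\qquad\|B\|_\infty\le C,\qquad\|B-R^T\|\le Ch,$$
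$$\|X-x^h\|_\infty\le Ch,\qquad\|X-x^h\|\le Ch^2,$$
$$|y-\gamma(\xi)|\le Ch\quad\text{a.e. on }\{B\ne0\}.$$

*Proof.* For $0\le j\le J$ and $z\in\mathbb R^3$ define
$$f_j^0(z)=\Big(\int_0^{z_1}\vartheta_j,\ \vartheta_j(z_1)z_2,\ \vartheta_j(z_1)z_3\Big).$$
Then $\sum_jf_j^0(z)=z$ for $0\le z_1\le\ell$, and $f_j^0$ is constant on each of the half-spaces $\pm(z_1-s_j)\ge\lambda$.

Let $f_j(z)=\psi((z-s_je_1)/h)f_j^0(z)$, where $\psi\in C_c^\infty(\mathbb R^3)$ equals $1$ on the ball of radius $8+\sup_S|\bar x|$. Then $|\nabla^kf_j|\le Ch^{1-k}$ for $k=0,1,2$.

By (S1), the mean of $|F|^p$ over $\Omega_j$ is bounded. By (4.1) and Fubini's theorem, we can choose
$$a_j\in(s_j-3\lambda,s_j-2\lambda)\ \ (j\ge3),\qquad b_j\in(s_j+2\lambda,s_j+3\lambda)\ \ (j\le J-3),$$
such that the traces of $u_j$ on these cross-sections satisfy
$$\|u_j\|_{W^{1,p}(S)}\le C,\qquad\|u_j\|_{L^2(S)}\le Cr_j\le Ch^{1/2}.$$
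For the remaining indices set $a_j=0$ or $b_j=\ell$, respectively.

Since $p>2$, the embedding $W^{1,p}(S)\subset C(\bar S)$ is compact. Hence, for small $h$, we have $|u_j|\le1$ everywhere on the chosen interior cross-sections. There the points $\rho_j^{-1}(y)=x^h+hu_j$ and $x^h$ lie in the same one of the two half-spaces, and the cutoff equals $1$ at both. So $f_j(\rho_j^{-1}(y))=f_j(x^h)$ on these sections.

Write $1_j=1_{(a_j,b_j)}(x_1)$. It follows that
$$X=x^h+\sum_j1_j\,\big[f_j(\rho_j^{-1}(y))-f_j(x^h)\big]$$
belongs to $H^1$. It equals $x^h$ at $x_1=0$, because $\rho_j=\mathrm{id}$ for $j\le3$. Since $\sum_j1_j\nabla f_j(x^h)=I$, the chain rule gives
$$\nabla_hX=BF,\qquad B=\sum_j1_j\nabla f_j(\rho_j^{-1}(y))R_j^T.$$
The intervals have bounded overlap, so $|B|\le C$. Moreover,
$$|X-x^h|\le Ch\sum_j1_j\min\{1,|u_j|\},\qquad|B-R^T|\le C\sum_j1_j(|u_j|+r_j).$$
With (4.1), these give the norm estimates.

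Finally, if $B(x)\ne0$, then $|y(x)-\rho_j(s_je_1)|\le Ch$ for some $j$ with $x\in\Omega_j$. The last claim follows from (4.2), $|\gamma'|\le C$ and $|\xi-s_j|\le Ch$. ∎

## 5. Variations

**Proposition 8.** Let $Z\in\mathcal R$ in Model I, or $Z\in\mathcal R_0$ in Model II. For each $y$ there are $\Psi_\sigma y\in\mathcal Y^h$, $|\sigma|\le1$, such that for all $t$ and $y_0$,
$$\mathcal E^h(t,\Psi_\sigma y)\le\mathcal E^h(t,y)+\sigma\langle\Phi'(t,E),Z\rangle+C|\sigma|\eta(y)+C\sigma^2,\tag{5.1}$$
$$\begin{aligned}\mathcal D^h(y_0,\Psi_\sigma y)^2\le{}&\mathcal D^h(y_0,y)^2+2\sigma\langle\mathbb D(E-E_0),Z\rangle+\sigma^2\big(\langle\mathbb DZ,Z\rangle+Ch\big)\\&+C|\sigma|\big(h\mathcal D^h(y_0,y)+[E-E_0]\big).\end{aligned}\tag{5.2}$$
The constants and the threshold for $h$ depend on $Z$. In Model I they are uniform on bounded subsets of $\mathcal R$.

*Proof.* **Step 1: construction in Model I.** Represent $Z$ by a triple $(K,a,\varphi)$, extended to an $H^1$ function of $s\in\mathbb R$. Put $\hat Z=(K\bar x+ae_1|\bar\nabla\varphi)$. Let $\varphi_h$ be the mollification of $\varphi$ in $s$ at scale $h$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
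$$A=RKR^T,\qquad b=aRe_1,\qquad w_0=R\varphi_h,\qquad w=\chi(s/h)w_0.$$
By (4.3), $A$ and $b$ are bounded in $H^1(\mathbb R)$. Viewing $w,w_0$ as functions of $s$ with values in $C_b^2(\mathbb R^2)$, we also have
$$\|w\|_\infty+h\|w'\|_\infty+\|w_0'\|+h\|w_0''\|+h^{-1}\|w_0-R\varphi\|\le C.$$
Solve
$$Q_\sigma'=\sigma Q_\sigma A,\quad Q_\sigma(0)=I,\qquad\gamma_\sigma'=Q_\sigma(\gamma'+\sigma hb),\quad\gamma_\sigma(0)=\gamma(0).$$
Then $Q_\sigma$ takes values in $SO(3)$. Define
$$\Psi_\sigma y=\gamma_\sigma(\xi)+Q_\sigma(\xi)\big(y-\gamma(\xi)+\sigma h^2w(\xi,\zeta)\big).$$
This map equals $y$ at $x_1=0$. With $z=h^{-1}(y-\gamma(\xi))$, the chain rule gives
$$\nabla_h\Psi_\sigma y=Q_\sigma(\xi)(I+\sigma hN_\sigma)F,\qquad N_\sigma=\Delta B,\tag{5.3}$$
where
$$\Delta=\big(b+Az+\sigma hAw+hw'\,\big|\,\bar\nabla w\big)$$
and the coefficients are evaluated at $(\xi,\zeta)$.

By Lemma 7, $z$ is bounded wherever $B\ne0$. Therefore $\|N_\sigma\|_\infty\le C$. In particular the determinant stays positive, and $\Psi_\sigma y\in\mathcal Y^h$ by (S2).

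**Step 2: the strain increment.** By (4.4) and $\|\xi-x_1\|\le Ch^2$, we have $\|z-R(x_1)\bar x\|\le Ch$. Since $|\xi-x_1|\le Ch$, every Banach-space-valued $f\in H^1(\mathbb R)$ satisfies
$$\|f(\xi)-f(x_1)\|\le\Big\|\int_{x_1-Ch}^{x_1+Ch}|f'|\Big\|\le Ch\|f'\|.$$
Apply this to $A,b,w_0,w_0'$. Use also $\|\zeta-(x_2,x_3)\|\le Ch$, and $\xi>h$ outside $\Omega^{\rm end}$. We obtain $\|\Delta-R\hat Z\|_{L^2(\Omega\setminus\Omega^{\rm end})}\le Ch$.

Now
$$N_\sigma-R\hat ZR^T=(\Delta-R\hat Z)B+R\hat Z(B-R^T),$$
and the polar rotation $P$ of $F$ satisfies $\|P-R\|\le Ch$. Thus $n_\sigma=\operatorname{sym}(P^TN_\sigma P)$ is uniformly bounded and is within $Ch$ of $Z$ in $L^2(\Omega\setminus\Omega^{\rm end})$. Consequently,
$$\|n_\sigma-Z\|_{L^1}\le Ch,\qquad|\langle\Xi,n_\sigma-Z\rangle|\le C[\Xi]\quad\text{for all }\Xi\in\mathbb L.\tag{5.4}$$

Integrate Lemma 4 with $N=\sigma hN_\sigma$, noting that $\|\mu\|\le Ch$. Together with (5.4), this gives (5.2) and
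$$h^{-2}\int_\Omega\big(W(\nabla_h\Psi_\sigma y)-W(F)\big)\le\sigma\langle\mathbb CE,Z\rangle+C|\sigma|\eta(y)+C\sigma^2.$$

For the load, we have $Q_\sigma(\xi)=I+\sigma\int_0^{x_1}A+O(h|\sigma|+\sigma^2)$ uniformly. By (5.3), Lemma 6, (2.4) and Poincaré's inequality,
$$\|\Psi_\sigma y-y-\sigma V'(E)Z\|_{H^1}\le C(h|\sigma|+\sigma^2).$$
This proves (5.1).

**Step 3: Model II.** Take $X=x^h$, $B=F^{-1}$ and $w=w_0=R\varphi$. Replace $\gamma$ by the cross-sectional mean of $y$, which changes it by $O(h^2)$ in $L^2$.

Then $z$ has zero cross-sectional mean and $\bar\nabla z=(Fe_2|Fe_3)$. Poincaré's inequality on $S$ and the energy bound give
$$\|z\|_\infty\le C,\qquad\|\nabla z\|_{L^p}\le Ch^{-\alpha_2},\qquad\|\nabla^2z\|_{L^p}\le Ch^{-\alpha_3}.$$
The estimates of Steps 1 and 2 therefore hold, now using the second alternative in Lemma 4. It remains to estimate the strain gradient terms.

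Since $r_j\le Ch^{\alpha_1}$, interpolation in (4.3) gives $\|R^{(k)}\|_{L^p}\le Ch^{1-k-\nu}$. By the product rule,
$$\|\Delta\|_\infty\le C,\qquad\|\nabla\Delta\|_{L^p}\le Ch^{-\nu},\qquad\|\nabla^2\Delta\|_{L^p}\le C(h^{-1-\nu}+h^{-\alpha_3}).$$
Also $\|Q_\sigma'\|_\infty\le C|\sigma|$ and $\|Q_\sigma''\|_{L^p}\le C|\sigma|h^{-\nu}$. Hence $F_\sigma=\nabla_h\Psi_\sigma y=Q_\sigma(F+\sigma h\Delta)$ lies in $W^{2,p}$, and
$$\begin{aligned}
h^{-\alpha_1}\|\nabla(F_\sigma^TF_\sigma-F^TF)\|_{L^p}&\le C|\sigma|h^{1-\alpha_1-\nu},\\
h^{\alpha_2}\|\nabla F_\sigma-Q_\sigma\nabla F\|_{L^p}&\le C|\sigma|h^{\alpha_2},\\
h^{\alpha_3}\|\nabla^2F_\sigma-Q_\sigma\nabla^2F\|_{L^p}&\le C|\sigma|(h^{\alpha_3-\nu}+h).
\end{aligned}$$
By the assumptions on $H_i$ and Hölder's inequality, the strain gradient energy changes by at most $C|\sigma|h^{\nu_0}$. ∎

## 6. Proof of Theorem 1

Let $y$ be a solution with $\mathcal I^h(y(0))\le M$, and write $E(t)=E(y(t))$. We treat both kinds of solution with the following notation.

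- For a curve of maximal slope, put $\tilde E=E$ and $t^+=t$, and call every time a *node*.
- For a discrete solution, the nodes are the $t_n$, and $\tilde E$ is the piecewise affine interpolant of the $E(t_n)$. On $(t_{n-1},t_n)$ put $t^+=t_n$ and $m=\mathcal D^h(y_{n-1},y_n)/\tau$.

Inequality (2.1), or comparison with $y_{n-1}$ in (2.2), gives at nodes
$$\mathcal E^h(t,y(t))+\tfrac12\int_0^tm^2\le\mathcal E^h(0,y(0))-\int_0^t\dot l[y].$$
Since $\|y\|_{H^1}\le C(1+\mathcal I^h(y)^{1/2})$, Gronwall's lemma and (3.3) yield
$$\sup_t\mathcal I^h(y(t))+\int_0^T\big(m^2+\|\dot{\tilde E}\|^2\big)\le C,\qquad\|E(t)-\tilde E(t)\|+\|E(t^+)-\tilde E(t)\|\le C\tau m\le C\sqrt\tau.\tag{6.1}$$
So Sections 3–5 apply at all times.

**Lemma 9.** For $Z$ as in Proposition 8 and a.e. $t$,
$$|\langle\mathbb D\dot{\tilde E}+\Phi'(t^+,E(t^+)),Z\rangle|\le C\big(\eta(y(t^+))+hm+[\dot{\tilde E}]+\sqrt\varepsilon\big).\tag{6.2}$$
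Next let $Z(\cdot)$ be a step function with values in $\mathcal R_0$ or, in Model I, a continuous curve in $\mathcal R$. Then at all nodes
$$\begin{aligned}&\mathcal E^h(t,y(t))-\mathcal E^h(0,y(0))+c\int_0^t\|\dot{\tilde E}-Z\|^2\\&\quad\le\int_0^t\Big(-\dot l[y]+\langle\Phi'(s,E),Z\rangle-\langle\mathbb DZ,\dot{\tilde E}-Z\rangle+C\eta(y)\Big)ds+C(\tau+\varepsilon).\end{aligned}\tag{6.3}$$

*Proof.* **Discrete solutions.** Use the competitor $\Psi_{r\tau}y_n$, $|r|\le1$, in (2.2). Proposition 8 gives
$$-\varepsilon\le r\langle\mathbb D\dot{\tilde E}+\Phi'(t^+,E(t^+)),Z\rangle+C|r|\big(\eta(y(t^+))+hm+[\dot{\tilde E}]\big)+Cr^2.\tag{6.4}$$
Taking $r=\pm\sqrt\varepsilon$, or $r\to0^\pm$ if $\varepsilon=0$, proves (6.2).

The competitor $\Psi_\tau y_{n-1}$, built from $Z(s)$, gives
$$\frac{\mathcal E^h(t_n,y_n)-\mathcal E^h(t_n,y_{n-1})}\tau+\frac{m^2}2\le\langle\Phi'(t_n,E(t_{n-1})),Z\rangle+\tfrac12\langle\mathbb DZ,Z\rangle+C\eta(y_{n-1})+C\tau+\varepsilon.$$
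Bound $m^2/2$ from below by (3.7) with $H=Z(s)$. Integrate over $s\in(t_{n-1},t_n)$ and sum in $n$. Replacing $t_n$ by $s$ in $\Phi'$ costs at most $C\tau\int\|\dot l\|$. This proves (6.3).

**Curves of maximal slope.** Take a time $t$ at which (2.1) holds and the derivatives $m,\dot l,\dot E$ exist, and which is a Lebesgue point of $y$. Choose $\theta_k\downarrow0$ with $y(t+\theta_k)\to y(t)$ in $H^1$. Put
$$\mathcal J_k(z)=\mathcal E^h(t,z)-\mathcal E^h(t,y(t))+\frac{\mathcal D^h(y(t),z)^2}{2\theta_k}.$$
By (2.1),
$$\mathcal J_k(y(t+\theta_k))\le-\tfrac12\theta_kg^2+o(\theta_k).$$
By the definition of the slope and Young's inequality,
$$\mathcal J_k(z_k)\ge-\tfrac12\theta_kg^2-o(\theta_k)\quad\text{whenever }\mathcal D^h(y(t),z_k)=O(\theta_k).$$

By (5.2) we may take $z_k=\Psi_{r\theta_k}y(t+\theta_k)$. Subtract the two inequalities, apply Proposition 8, divide by $\theta_k$ and let $k\to\infty$. This gives (6.4) with $\varepsilon=0$, and hence (6.2).

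Taking instead $z_k=\Psi_{\theta_k}y(t)$ gives
$$-\tfrac12g^2\le\langle\Phi'(t,E),Z\rangle+\tfrac12\langle\mathbb DZ,Z\rangle+C\eta(y).$$
Insert this in (2.1), bound $m^2/2$ from below by the limit $\theta\to0$ of (3.7), and integrate. This proves (6.3). ∎

*Proof of Theorem 1.* (a) By (6.1), a subsequence of $\tilde E^h$ converges weakly in $H^1(0,T;\mathbb L)$ to some $G$. Moreover, $E^h(t_h)\rightharpoonup G(t)$ whenever $t_h\to t$. By (3.3) the untruncated strains have the same limits, so $G(0)=G_0$. Lemma 6 and the weak closedness of $\mathcal H$ give $G(t)\in\mathcal H$.

Fix $Z\in\mathcal R_0$ and integrate (6.2) over $(0,t)$. The right-hand side tends to zero. By (2.4), $\langle\Phi'(t,E),Z\rangle$ is sequentially continuous under convergence of $t$ and weak convergence of $E$. Dominated convergence and the density of $\mathcal R_0$ show that $G$ solves (2.5). By uniqueness, the whole sequence converges.

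For $t_h\to t$, the frames $R_{E^h(t_h)}$ converge uniformly to $R_{G(t)}$. Lemma 6 now gives $\operatorname{err}(y^h)\to0$.

(b) Use (6.3) at the last node not exceeding $t$, with a step function $Z$. Let $h\to0$, and then let $Z\to\dot G$ in $L^2(0,T;\mathcal H)$. We obtain
$$\limsup_h\mathcal E^h(t,y^h(t))\le\Phi(0,G_0)+\int_0^t\big(-\dot l[V(G)]+\langle\Phi'(s,G),\dot G\rangle\big)ds=\Phi(t,G(t)).$$
Apply (3.6), let $h\to0$, and then let $H\to G(t)$ in $\mathbb L$. This gives both the matching lower bound and the strong convergence of the strain.

(c) Apply (a) along subsequences. Testing (2.5) with $Z\in\mathcal H_1$ shows that the $\mathcal H_1$-component of $G$ solves the reduced flow. This component has the same $\kappa$ as $G$, and its initial value is determined by $\kappa G_0=R_0^TR_0'$. Hence $(V(G),R_G)$ does not depend on the subsequence. ∎

## 7. Proof of Theorem 2

We combine a duality estimate with a relative energy estimate.

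**Step 1: regularity.** Define $\Pi:\mathbb L\to\mathcal H$ by $\Theta-\mathbb D\Pi\Theta\in\mathcal H^\perp$. This operator acts separately on each cross-section. There, $|K|+|a|\le C\|\Theta\|_{L^2(S)}$, and $\varphi$ solves
$$\int_S\mathbb D(0|\bar\nabla\varphi):(0|\bar\nabla\psi)=\int_S\big(\Theta-\mathbb D(K\bar x+ae_1|0)\big):(0|\bar\nabla\psi)\quad\text{for all }\psi\in H^1(S;\mathbb R^3).$$
This is a Neumann problem with constant coefficients. By Korn's inequality it is coercive modulo a finite-dimensional kernel. For the normalized solution, Schauder estimates [ADN] give $\|\varphi\|_{C^{2,1/2}}\le C\|\Theta\|_{C^{1,1/2}}$. After extending $\varphi$ to $\mathbb R^2$, we conclude that $\Pi:\mathcal T\to\mathcal R$ is bounded.

For $v\in H^1(\omega;\mathbb R^3)$ with $v(0)=0$, write $l(t)[v]=\int_\omega f(t)\cdot v'$, where $f$ is Lipschitz into $L^2$. By (2.4),
$$\Phi'(t,G)=\mathbb CG-\kappa^*\mathsf M(t),\qquad\mathsf M(t,s)=R_G^T\Big(\int_s^\ell f\otimes R_Ge_1\Big)R_G.$$
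Since $G$ is Lipschitz into $\mathbb L$, the moment $\mathsf M$ is Lipschitz into $H^1(\omega)$. If $G_0\in\mathcal R$, we may therefore solve the linear equation $\dot G=-\Pi\mathbb CG+\Pi\kappa^*\mathsf M$ in $\mathcal R$. Thus $G\in C^{1,1}([0,T];\mathcal R)$, and
$$\Lambda:=\mathbb D\dot G+\Phi'(t,G)\quad\text{is Lipschitz into }\mathcal T\cap\mathcal H^\perp.\tag{7.1}$$

**Step 2: duality, and proof of (a).** Put $\Xi=\tilde E-G$. Testing (2.3) with $\phi\in L^2(\omega;\mathbb R^{3\times3})$ gives
$$\int_\omega\phi:(R_{\tilde E}R_G^T-I)=\Big\langle\Xi,\ \kappa^*\Big(R_{\tilde E}^T\Big(\int_\cdot^\ell\phi\Big)R_G\Big)\Big\rangle.$$
Hence $\|R_{\tilde E}-R_G\|\le C|\Xi|_*$. By (2.4) it follows that
$$|\langle\Phi'(t,\tilde E)-\Phi'(t,G),Z\rangle|\le C|\Xi|_*\|Z\|_{\mathcal R}.$$

Let $\|\Theta\|_{\mathcal T}\le1$ and $Z=\Pi\Theta$. Since $\Theta-\mathbb DZ\in\mathcal H^\perp$, Lemma 6 gives
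$$|\langle\Xi(t),\Theta-\mathbb DZ\rangle|\le C\sup_s\eta(y(s)).$$
To estimate $\langle\Xi(t),\mathbb DZ\rangle$, subtract (2.5) from (6.2) and integrate in time. By (6.1), replacing $(t^+,E(t^+))$ with $(t,\tilde E(t))$ costs $C\tau$. Taking the supremum over $\Theta$ yields
$$|\Xi(t)|_*\le C\mathfrak e+C\int_0^t|\Xi|_*,\qquad\mathfrak e=e_0+\sup_s\eta(y(s))+\int_0^T[\dot{\tilde E}]+\tau+\sqrt\varepsilon.$$
Apply Gronwall's lemma, then Lemma 6 at the nodes, and use that $G$ is Lipschitz between nodes. We get
$$\operatorname{err}(y)\le C\mathfrak e.\tag{7.2}$$
The second and third terms of $\mathfrak e$ are $O(h^{1/2})$, which proves (a).

**Step 3: relative energy, and proof of (b).** Set
$$q(t)=\|G^h(y(t))-G(t)\|^2,\qquad\mathfrak r(t)=\mathcal I^h(y(t))-\langle\mathbb CG,E\rangle+\tfrac12\langle\mathbb CG,G\rangle.$$
By (3.6), $\mathfrak r\ge cq-Ch$. The hypotheses give $\mathfrak r(0)\le Ch$, so $q(0)\le Ch$. Since $G$ is bounded and the truncation is Lipschitz,
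$$\eta(y)\le Ch+C(hq)^{1/2},\qquad\|\Xi\|\le Cq^{1/2}+C\tau m.\tag{7.3}$$
At nodes, Lemma 6 gives
$$\mathfrak r=\mathcal E^h(t,y)-\Phi(t,\tilde E)+\tfrac12\langle\mathbb C\Xi,\Xi\rangle+O(h).$$

Take $Z=\dot G$ in (6.3). Replace $E$ by $\tilde E$ and $\dot l[y]$ by $\dot l[V(\tilde E)]$, at a cost $C(h+\tau)$. Subtracting the chain rule for $\Phi(t,\tilde E(t))$ gives
$$\big(\mathcal E^h(s,y)-\Phi(s,\tilde E)\big)\Big|_0^t+c\int_0^t\|\dot\Xi\|^2\le-\int_0^t\langle\Phi'(s,\tilde E)+\mathbb D\dot G,\dot\Xi\rangle+C\int_0^t\eta(y)+Ch.$$
In $\mathbb L$ we have $\Phi'(s,\tilde E)+\mathbb D\dot G=\Lambda+\mathbb C\Xi+O(\|\Xi\|)$. Also $\langle\Lambda,\dot G\rangle=0$. Young's inequality therefore gives
$$\mathfrak r(t)+\frac c2\int_0^t\|\dot\Xi\|^2\le Ch-\int_0^t\langle\Lambda,\dot{\tilde E}\rangle+C\int_0^t\big(\|\Xi\|^2+\eta(y)\big).$$

By (7.1), Lemma 6 applies to $\Lambda$ and to its difference quotients in time. Thus $|\langle\Lambda,E\rangle|+|\langle\dot\Lambda,E\rangle|\le C\eta(y)$. Integration by parts gives
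$$\Big|\int_0^t\langle\Lambda,\dot{\tilde E}\rangle\Big|\le C\Big(\eta(y(0))+\eta(y(t))+\int_0^t\eta(y)+\tau\Big).$$
Using (7.3) and Young's inequality once more, we obtain at nodes
$$q(t)+\int_0^t\|\dot\Xi\|^2\le Ch+C\int_0^tq.$$
On $[t_n,t_{n+1})$ we have $q\le2q(t_n)+C\tau^2$. Gronwall's lemma therefore gives
$$\sup_tq+\int_0^T\|\dot\Xi\|^2\le Ch,$$
which includes the strain estimate.

It follows that $\sup\eta(y)\le Ch$. Since $\dot G$ is uniformly bounded,
$$\int_0^T[\dot{\tilde E}]\le\int_0^T[\dot G]+Ch^{1/2}\int_0^T\|\dot\Xi\|\le Ch.$$
Now (7.2) gives $\operatorname{err}(y)\le Ch$.

For the initial data, take $y(0)=\Psi_1x^h$ with $Z=G_0$. By (5.3), $G^h(y(0))=n_1+O(h)$ uniformly. Taylor expansion and (5.4) give both required bounds.

**Step 4: proof of (c).** The centre line does not depend on $\bar x$, so $\operatorname{err}(y)\ge\|\bar\nabla y(0)\|\ge ch$ by (4.3).

Suppose $z^h\in\mathcal Y^h$ and $\|G^h(z^h)-Z\|=o(h^{1/2})$ along a sequence. On $(0,1)\times S$ put
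$$u^h(x)=h^{-2}\big(z^h(hx_1,x_2,x_3)-hx\big).$$
The correspondingly rescaled strains converge in $L^2$ to $Z(0,\cdot)$. By (4.1) with $j=0$, the sequence $u^h$ is bounded in $H^1$. Linearizing $U$ as in Lemma 6, we see that a weak limit $u$ satisfies
$$\operatorname{sym}\nabla u=Z(0,\cdot),\qquad u(0,\cdot)=0.$$
For $\alpha,\beta\in\{2,3\}$, the expression $(\partial_\alpha u_\beta+\partial_\beta u_\alpha)(x_1,\cdot)$ tends to zero in distributions on $S$ as $x_1\to0$. Hence $Z_{\alpha\beta}(0,\cdot)=0$, a contradiction. ∎

## 8. Proof of Theorem 3

We lock the rod with a layer of negligible energy.

Let $S=(-1,1)^2$ and $l[y]=\int_{\Omega\cap\{x_3=0\}}y\cdot e_2$. Fix a tetrahedron and a piecewise affine tent function on it. The function vanishes on the boundary and has four nonzero gradients $g_i$, with $|g_i|\le\frac12$. Put $F_i=I+e_1\otimes g_i$ and $\mathcal Z=\bigcup_iSO(3)F_i$. This compact set is disjoint from $SO(3)$.

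Let $W_0=d^2+d^4$, $D_0(F,F')=|U(F)-U(F')|$ and $c_0=\frac12\min_iW_0(F_i)$. Consider two choices:

- (α) $W=W_0-c_01_{\mathcal Z}$ and $D=D_0$;
- (β) $W=W_0$ and $D(F,F')=D_0(F,F')+|1_{\mathcal Z}(F)-1_{\mathcal Z}(F')|$.

Both satisfy (W), (D) and (S1), as well as the assumptions on $W$ and $D^2$ in [NR]. Choice (α) satisfies (S3), and choice (β) satisfies (S2).

By Vitali's theorem, the layer $L_h=\omega\times(-h,h)\times(0,h^4)$ can be filled, up to a null set, by disjoint translated and dilated copies of the tetrahedron. Let $\phi$ be the sum of the rescaled tent functions, extended by zero. Then $u(z)=z+\phi(z)e_1$ is bi-Lipschitz, is the identity outside $L_h$, and maps $L_h$ onto itself.

Put $y_0(x)=u(x^h)$. In $\Omega$ the layer has measure $O(h^3)$, so $\mathcal I^h(y_0)=O(h)$. These data are therefore well prepared with $G_0=0$.

We claim that the slope at $y_0$ is zero. Fix $h$ and allow constants to depend on it. Suppose $\mathcal D^h(y_0,y_k)\to0$ and $\mathcal E^h(y_k)<\mathcal E^h(y_0)$. On the layer, put
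$$\varrho_k=|U(\nabla_hy_k)-U(\nabla_hy_0)|,\qquad A_k=\{\nabla_hy_k\notin\mathcal Z\}.$$
Apply $L^{3/2}$ rigidity on $L_h$ to $y_k$, written in physical variables and composed with $u^{-1}$. With the clamping and the trace theorem, this gives $|l[y_k-y_0]|\le C\|\varrho_k\|_{L^{3/2}}$.

Outside the layer, $y_0$ has zero elastic energy. Inside it, $W_0(F)\ge W_0(F_i)-C|U(F)-U(F_i)|$. Therefore
$$0<\mathcal E^h(y_0)-\mathcal E^h(y_k)\le C\|\varrho_k\|_{L^{3/2}},$$
and in case (α) one may subtract $c_0h^{-2}|A_k|$ on the right.

Thus $|A_k|\to0$ in case (α). In case (β) this follows from $\mathcal D^h(y_0,y_k)\to0$. Outside $A_k$, the function $\varrho_k$ takes values in a fixed finite set. Hence $|\{\varrho_k\ne0\}|\to0$, and Hölder's inequality gives
$$\|\varrho_k\|_{L^{3/2}}\le|\{\varrho_k\ne0\}|^{1/6}\|\varrho_k\|_{L^2}\le o(1)\,\mathcal D^h(y_0,y_k).$$
So the slope vanishes, and the constant curve $y^h(t)=y_0$ is a curve of maximal slope.

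These curves converge to the straight rod at rest. On the other hand, $Z\mapsto l[V'(0)Z]$ is not zero on $\mathcal H$. The solution of (2.5) with $G_0=0$ therefore has $\dot G(0)\ne0$, and Theorem 1(a) fails. ∎
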